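\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\DeclareMathOperator{\Conv}{Conv}

\title{Nested Reflexive Polytopes and Star Subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Fredrickson's theorem that nested reflexive polytopes of dimension two or three are always related by a toric extremal transition. It is enough to make star subdivisions at the new lattice points, in any order. We also simplify the analysis of his four dimensional counterexample. A congruence modulo $3$ separates the resulting Calabi-Yau threefold from every Batyrev hypersurface with the same Hodge numbers.
\end{abstract}

\section{Introduction}

Batyrev \cite{Ba} attaches a family of Calabi-Yau hypersurfaces to a reflexive polytope $\Delta$ and an MPCP (maximal projective crepant partial) subdivision $\widehat{\Sigma}(\Delta)$ of its face fan. When $\Delta_1\subseteq\Delta_2$, the equations of the second family are special cases of the equations of the first, so they define a degeneration of the first family. If $\widehat{\Sigma}(\Delta_2)$ refines $\widehat{\Sigma}(\Delta_1)$, a toric morphism maps the second family birationally onto this degeneration. This is the toric form of an extremal transition; see \cite{morrison}.

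Fredrickson \cite[Theorems 1.1 and 2.3]{Fr1} proved that in dimensions two and three, every choice of $\widehat{\Sigma}(\Delta_1)$ is refined by some $\widehat{\Sigma}(\Delta_2)$. In dimension three he intersects $\widehat{\Sigma}(\Delta_1)$ with the face fan of $\Delta_2$, locates the new rays by a case analysis of $2\times2$ integer matrices, and then triangulates by the method of Gel'fand, Kapranov and Zelevinsky.

Our main purpose is to prove this theorem without any of those three steps. We insert the missing lattice points by star subdivisions and pay no attention to the faces of $\Delta_2$. The result respects those faces automatically, as one sees by looking at the vertices of $\Delta_2\cap C$ for a maximal cone $C$. The argument is in Section 2. It also shows that the toric morphism can be chosen to be a sequence of smooth blowups.

The closest earlier work is that of Nill \cite{Nill} and Fredrickson \cite{Fr2}. Nill observed that two boundary lattice points of a reflexive polytope share a facet unless their sum lies in the polytope \cite[Proposition 4.1]{Nill}. Simplicial fans that use all the lattice points, but need not refine the face fan, are studied in \cite{Fr2} and later in \cite{MS}. In \cite{Fr2}, Lemma 3.2 applies Nill's observation to such fans, the proof of Lemma 3.3 uses a vertex argument like ours for two dimensional faces of a 4-polytope, and Section 6 uses these fans for nested 4-polytopes. Our contribution is to reduce the three dimensional theorem to these elementary ideas. We assume none of the results of those papers.

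In dimension four, \cite{Fr1} gives a pair of polytopes for which no refinement exists, and from it a smooth Calabi-Yau threefold that is birational to a Batyrev hypersurface but homeomorphic to none. Section 3 reproves this. Like \cite{Fr1}, we take from the Kreuzer-Skarke classification \cite{ks} the four polytopes with the relevant Hodge numbers. The computer calculation of six cohomology rings and their Milnor rings is replaced by two intersection numbers, which are the same in every case. Divisibility of intersection numbers is a familiar tool for such questions. Lee and Oguiso \cite{LO}, following Friedman, use it to distinguish birational Calabi-Yau threefolds, and arithmetic invariants are applied to the Kreuzer-Skarke list in \cite{count}.

\subsection{Definitions and notation}

Let $N\cong\mathbb{Z}^n$ and $M$ be dual lattices. A lattice polytope $\Delta\subseteq N_\mathbb{R}$ with $0$ in its interior is \emph{reflexive} if the vertices of
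\[
\Delta^*=\{m\in M_\mathbb{R} \mid \langle m,x\rangle\geq-1 \text{ for all } x\in\Delta\}
\]
lie in $M$. The facet inequalities of $\Delta$ are then $\langle m,x\rangle\geq-1$, one for each vertex $m$ of $\Delta^*$. In particular, every nonzero lattice point of $\Delta$ lies on $\partial\Delta$ and is primitive.

We write $\Sigma(\Delta)$ for the fan over the proper faces of $\Delta$, and $X(\Delta)$ for its toric variety. The \emph{generators} of a cone or fan are the primitive lattice vectors on its rays. A complete fan is \emph{projective} if it carries a strictly convex piecewise linear function. A lattice simplex is \emph{elementary} if its only lattice points are its vertices. An \emph{MPCP subdivision} is a projective subdivision of $\Sigma(\Delta)$ into cones over elementary simplices in $\partial\Delta$.

A \emph{Batyrev hypersurface} is a generic anticanonical divisor in the toric variety of an MPCP subdivision. On the torus it is given by
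\begin{equation}\label{eqn}
\sum_{m\in\Delta^*\cap M}c_mz^m=0 .
\end{equation}
For $n=4$ it is a smooth Calabi-Yau threefold and misses the torus fixed points, which are the only possible singular points of the ambient variety \cite{Ba}.

\subsection{Star subdivisions}\label{star}

Let $\Sigma$ be a complete simplicial fan and let $v\in N$ be primitive and not a generator. The \emph{star subdivision} at $v$ replaces each cone $C$ containing $v$ by the cones $\mathbb{R}_{\geq0}v+F$, where $F$ runs over the faces of $C$ not containing $v$. It is a simplicial refinement of $\Sigma$ whose only new generator is $v$, and it is projective if $\Sigma$ is \cite[Section 11.1]{CLS}.

We recall the reason for projectivity. Let $\psi$ be strictly convex on $\Sigma$. Let $g$ be piecewise linear on the new fan, with value $1$ at $v$ and $0$ at the old generators. On an old maximal cone with generators $v_i$ that contains $v=\sum a_iv_i$, we have $g(\sum x_iv_i)=\min_{a_i>0}x_i/a_i$. So for $\epsilon>0$ the function $\psi-\epsilon g$ is strictly convex across the new walls, and for small $\epsilon$ it remains so across the old ones.

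\section{Two and three dimensional cases}

In low dimensions, a simplicial fan with the right rays has no choice but to refine the face fan.

\begin{prop}\label{key}
Let $\Delta$ be a reflexive polytope of dimension $n=2$ or $3$, and let $\Sigma$ be a complete simplicial fan whose generators are exactly the nonzero lattice points of $\Delta$. Then each maximal cone of $\Sigma$ is the cone over an elementary simplex in a facet of $\Delta$.
\end{prop}

\begin{proof}
Let $C$ be a maximal cone, with generators $v_1,\dots,v_n$. Any ray of $\Sigma$ contained in $C$ is a face of $C$, so the only lattice points of $\Delta\cap C$ are $0,v_1,\dots,v_n$.

Let $p$ be a vertex of the polytope $\Delta\cap C$. If $p$ were interior to $C$, it would be a vertex of $\Delta$, and hence a further lattice point. So $p$ lies on the boundary of $C$, and since $n\leq3$ we can write $p=av_i+bv_j$ with $i\neq j$ and $a,b\geq0$. The lattice point $v_i+v_j\in C$ is not in $\Delta$, so some vertex $m$ of $\Delta^*$ satisfies
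\[
\langle m,v_i\rangle+\langle m,v_j\rangle<-1 .
\]
Both terms are integers $\geq-1$, so both equal $-1$. Thus $a+b=-\langle m,p\rangle\leq1$.

It follows that $\Delta\cap C=\Conv(0,v_1,\dots,v_n)$. Hence the elementary simplex $\Conv(v_1,\dots,v_n)$ lies in $\partial\Delta$ and, being convex, lies in a facet.
\end{proof}

The main theorem follows at once.

\begin{thm}\label{main}
Let $\Delta_1\subseteq\Delta_2$ be reflexive polytopes of dimension two or three. Every MPCP subdivision $\widehat{\Sigma}(\Delta_1)$ of $\Sigma(\Delta_1)$ is refined by an MPCP subdivision of $\Sigma(\Delta_2)$.
\end{thm}

\begin{proof}
Starting from $\widehat{\Sigma}(\Delta_1)$, make star subdivisions at the lattice points of $\Delta_2\setminus\Delta_1$, in any order. This gives a projective simplicial refinement whose generators are exactly the nonzero lattice points of $\Delta_2$. By Proposition \ref{key}, it is an MPCP subdivision of $\Sigma(\Delta_2)$.
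\end{proof}

\begin{rmk}
For a suitable order, each step is the blowup of an invariant point or curve in a smooth toric variety. The initial fan is smooth, since elementary simplices of dimension at most two are unimodular and the facets of $\Delta_1$ have lattice distance one from $0$. Suppose the current fan is smooth and $v\in\Delta_2$ has not yet been inserted. Then $v=\sum_{i=1}^k a_iv_i$, where $v_1,\dots,v_k$ generate a cone, $k$ is $2$ or $3$, and the $a_i$ are positive integers. We claim that $u=\sum v_i$ lies in $\Delta_2$. If not, $\langle m,u\rangle\leq-2$ for a vertex $m$ of $\Delta_2^*$. Since $k\leq3$, this forces $\langle m,v_i\rangle\leq0$ for all $i$, and so $\langle m,v\rangle\leq-2$, a contradiction. We may therefore insert $u$ next, and this is a smooth blowup.
\end{rmk}

\section{Four and higher dimensions}

We now consider the example of \cite[Section 3]{Fr1}, written for any $n\geq4$. Let $e_1,\dots,e_n$ be a basis of $N$, put $w=e_1+\dots+e_n$, and let
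\[
\Delta_1=\Conv(e_1,\dots,e_n,-w),\qquad
\Delta_2=\Conv(e_1,\dots,e_{n-1},\pm e_n,\pm w).
\]

\begin{prop}
The polytopes $\Delta_1\subseteq\Delta_2$ are reflexive and both $X(\Delta_i)$ are smooth. No MPCP subdivision of $\Sigma(\Delta_2)$ refines one of $\Sigma(\Delta_1)$.
\end{prop}

\begin{proof}
The simplex $\Delta_1$ is the reflexive polytope of $\mathbb{P}^n$. A facet of $\Delta_2$ contains no pair of opposite vectors. It cannot contain all of $e_1,\dots,e_{n-1}$ either, since their barycenter $(w-e_n)/(n-1)$ is interior to $\Delta_2$. It has at least $n$ vertices, so these are $n-2$ of $e_1,\dots,e_{n-1}$, one of $\pm e_n$, and one of $\pm w$. They form a basis of $N$. Thus $\Delta_2$ is reflexive, $X(\Delta_2)$ is smooth, and each $\Sigma(\Delta_i)$ is its own unique MPCP subdivision.

The function $x_1+x_2-x_n$ is at most $1$ on $\Delta_2$ and equals $1$ at $w$ and $-e_n$, so these two vectors lie in a common cone of $\Sigma(\Delta_2)$. But $w$ and $-e_n=e_1+\dots+e_{n-1}+(-w)$ are interior to different maximal cones of $\Sigma(\Delta_1)$.
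\end{proof}

From now on $n=4$. Star subdivision of $\Sigma(\Delta_1)$ at $w$ and $-e_4$ gives the blowup $\mathbb{P}^4_{bl}$ of $\mathbb{P}^4$ at two points $P_1,P_2$. Let $H$ be the pullback of the hyperplane class and $E_1,E_2$ the exceptional divisors. Let $Y$ be a generic member of $|-K|=|5H-3E_1-3E_2|$. This is the family called $\mathcal{X}_{bl}$ in \cite{Fr1}.

\begin{prop}\label{smooth}
The variety $Y$ is a smooth projective Calabi-Yau threefold, birational to a Batyrev hypersurface in $X(\Delta_2)$. It is the blowup of a quintic at its only singularities, the triple points $P_1$ and $P_2$.
\end{prop}

\begin{proof}
Let $L$ be the strict transform of the line $P_1P_2$, and write
\[
-K=(H-E_1-E_2)+2(H-E_1)+2(H-E_2).
\]
The system $|H-E_1-E_2|$ has smooth members and base locus $L$. Each $|H-E_i|$ is base point free and its general member misses $L$. So $|-K|$ has no base points off $L$, and it has a member that is smooth along $L$. The latter is an open condition because $L$ is compact. With Bertini's theorem, this shows that $Y$ is smooth.

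Adjunction gives $K_Y=0$. Since $H^i(\mathbb{P}^4_{bl},\mathcal{O}(K))=0$ for $i\leq3$, the ideal sheaf sequence shows that $Y$ is connected and $h^1(\mathcal{O}_Y)=h^2(\mathcal{O}_Y)=0$. No divisor lies in the base locus, so $Y$ contains no toric divisor. Hence it meets the torus, and it is the strict transform of a quintic of multiplicity exactly three at each $P_i$. Finally, the fans of $\mathbb{P}^4_{bl}$ and $X(\Delta_2)$ have the same generators, so on the torus both anticanonical families are given by \eqref{eqn} with $\Delta=\Delta_2$.
\end{proof}

Birational smooth projective varieties with trivial canonical bundle have equal Betti numbers \cite{Ba2}. The Lefschetz hyperplane theorem on the smooth Fano variety $X(\Delta_2)$ therefore gives $b_2(Y)=7-4=3$. It is noted in \cite{Fr1} that the cubic form of $Y$ is diagonal over $\mathbb{Q}$. Working over $\mathbb{Z}$ instead gives the invariant we need.

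\begin{lemma}\label{mod3}
If $\alpha,\beta,\gamma\in H^2(Y,\mathbb{Z})$ and $\alpha\beta^2=0$, then $\alpha\beta\gamma$ is divisible by $3$.
\end{lemma}

\begin{proof}
On $\mathbb{P}^4_{bl}$ the pairwise products of $H,E_1,E_2$ vanish, while $H^4=1$ and $E_i^4=-1$. Their restrictions $h,\eta_1,\eta_2$ to $Y$ thus have vanishing pairwise products, with $h^3=5$ and $\eta_i^3=3$. In particular they are a basis of $H^2(Y,\mathbb{Q})$.

Write an integral class as $\alpha=x_\alpha h+y_\alpha\eta_1+z_\alpha\eta_2$, modulo torsion. Multiplying $\alpha^2$ by $h,\eta_1,\eta_2$ shows that $5x_\alpha^2$, $3y_\alpha^2$ and $3z_\alpha^2$ are integers. Since $5$ and $3$ are squarefree, $x_\alpha,y_\alpha,z_\alpha$ are integers. Hence
\[
\alpha\beta\gamma\equiv5x_\alpha x_\beta x_\gamma \pmod 3
\]
for all integral classes. If $\alpha\beta^2=0$, then $3$ divides $x_\alpha$ or $x_\beta$, and the lemma follows.
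\end{proof}

\subsection{Comparison with the hypersurface families}

A Calabi-Yau threefold has $b_2=h^{1,1}$ and $b_3=2h^{2,1}+2$, so only hypersurfaces with the Hodge numbers of $Y$ can be homeomorphic to it. We use the following entry of the classification \cite{ks}, which we quote from the list in \cite[Section 3.1]{Fr1} after a change of basis.

\begin{quote}
Up to lattice equivalence, exactly four reflexive 4-polytopes give $(h^{1,1},h^{2,1})=(3,79)$. In a suitable basis $f_1,\dots,f_4$ of $N$ they are $\Conv(f_1,f_2,f_3,\pm f_4,a,b)$, where
\[
a=(-1,-1,p,q),\qquad b=(r,0,-1,s),
\]
and $(p,q,r,s)$ is given in Table \ref{four}.
\end{quote}

The first of these is $\Delta_2$, in the basis $e_1,e_2,w,-e_4$. Thus $Y$ also has Hodge numbers $(3,79)$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Polytope & $(p,q,r,s)$ & $f_1,f_2,f_3,f_4$ & $-f_4,a,b$\\
\hline
$\Delta_2$ & $(1,1,0,0)$ & $u_1,u_2,u_7,u_6$ & $u_4,u_3,u_5$\\
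$\Delta_3$ & $(1,1,0,-2)$ & $u_2,u_3,u_1,u_4$ & $u_7,u_5,u_6$\\
$\Delta_4$ & $(0,1,1,0)$ & $u_7,u_3,u_1,u_2$ & $u_5,u_4,u_6$\\
$\Delta_5$ & $(0,2,1,-1)$ & $u_1,u_2,u_5,u_4$ & $u_6,u_3,u_7$\\
\hline
\end{tabular}
\caption{The four polytopes. The last two columns identify our vectors with the vectors $u_i$ of \cite[Tables 2--5]{Fr1}.}
\label{four}
\end{table}

\begin{thm}
The threefold $Y$ is not homeomorphic to any Batyrev hypersurface.
\end{thm}

\begin{proof}
Let $\Delta$ be one of the four polytopes and $Z$ a Batyrev hypersurface for any MPCP subdivision of $\Sigma(\Delta)$. Let $D_1,D_2,D_3,D_a$ be the toric divisors of $f_1,f_2,f_3,a$. They restrict to integral classes on $Z$, which lies in the smooth locus. By Lemma \ref{mod3}, whose statement does not depend on the orientation, it suffices to show that on $Z$
\[
D_1D_2^2=0,\qquad D_1D_2D_3=2 .
\]

The only lattice points of $\Delta$ with nonzero second coordinate are $f_2$ and $a$, so $D_2-D_a$ is the divisor of a character. The barycenter of $f_1,f_2,a$ is $(pf_3+qf_4)/3$, which is interior to $\Delta$ because $p,q\geq0$ and $p+q\leq2$. These three vectors therefore lie in no common cone, and $D_1D_2^2=D_1D_2D_a=0$.

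The function $x_1+x_2+x_3$ is at most $0$ at $\pm f_4$, $a$ and $b$. So the elementary triangle $\Conv(f_1,f_2,f_3)$ is a face of $\Delta$, and its cone belongs to every MPCP subdivision. The dual face consists of the points $m=(-1,-1,-1,t)$ with $|t|\leq1$. Indeed, $\pm f_4$ impose this bound, and it implies
\[
\langle m,a\rangle=2-p+qt\geq-1,\qquad \langle m,b\rangle=1-r+st\geq-1 .
\]
The curve $D_1\cap D_2\cap D_3$ consists of two fixed points, which $Z$ misses, and the orbit $z_1=z_2=z_3=0$ in the chart $\mathbb{C}^3\times\mathbb{C}^*$ of this cone. In that chart $Z$ is defined by \eqref{eqn} multiplied by $z_1z_2z_3$. On the orbit only the monomials of the dual face survive, leaving $c_{-1}z_4^{-1}+c_0+c_1z_4$ with generic coefficients. This has two simple zeros, so $D_1D_2D_3=2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba}
V.~V. Batyrev.
\newblock Dual polyhedra and mirror symmetry for Calabi-Yau hypersurfaces in toric varieties.
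\newblock {\em J. Algebraic Geom.}, 3:493--535, 1994.

\bibitem{Ba2}
V.~V. Batyrev.
\newblock Birational Calabi-Yau $n$-folds have equal Betti numbers.
\newblock In {\em New Trends in Algebraic Geometry}, pages 1--11. Cambridge University Press, 1999.

\bibitem{CLS}
D.~Cox, J.~Little, and H.~Schenck.
\newblock {\em Toric Varieties}.
\newblock American Mathematical Society, 2011.

\bibitem{Fr1}
K.~Fredrickson.
\newblock Extremal transitions from nested reflexive polytopes.
\newblock arXiv:1402.4785, February 2014.

\bibitem{Fr2}
K.~Fredrickson.
\newblock Generalized compactifications of Batyrev hypersurface families.
\newblock arXiv:1410.8287, 2014.

\bibitem{count}
N.~Gendler, N.~MacFadden, L.~McAllister, J.~Moritz, R.~Nally, A.~Schachner, and M.~Stillman.
\newblock Counting Calabi-Yau threefolds.
\newblock arXiv:2310.06820, 2023.

\bibitem{ks}
M.~Kreuzer and H.~Skarke.
\newblock Complete classification of reflexive polyhedra in four dimensions.
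\newblock {\em Adv. Theor. Math. Phys.}, 4:1209--1230, 2000.

\bibitem{LO}
N.-H. Lee and K.~Oguiso.
\newblock Connecting certain rigid birational non-homeomorphic Calabi-Yau threefolds via Hilbert scheme.
\newblock arXiv:math/0703315, 2007.

\bibitem{MS}
N.~MacFadden and E.~Sheridan.
\newblock Calabi-Yau threefolds from vex triangulations.
\newblock arXiv:2512.14817, 2025.

\bibitem{morrison}
D.~R. Morrison.
\newblock Through the looking glass.
\newblock In {\em Mirror Symmetry III}, pages 263--277. American Mathematical Society and International Press, 1999.

\bibitem{Nill}
B.~Nill.
\newblock Gorenstein toric Fano varieties.
\newblock {\em Manuscripta Math.}, 116:183--210, 2005.

\end{thebibliography}
\end{document}
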